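\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}[theorem]{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\compl}{compl}

\title{Optimal Embeddings Between Approximation Spaces of Tensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the approximation spaces of tensorized univariate functions obtained by measuring a tensor train by its number of parameters, its number of non-zero parameters, or its sum of ranks. Ali and Nouy proved that these spaces form a chain
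$\cC^\alpha_q\hookrightarrow\cS^\alpha_q\hookrightarrow\cN^\alpha_q\hookrightarrow\cC^{\alpha/2}_q$.

We show that sparse networks do better than this chain predicts. In $L^p$ with $2\le p<\infty$, an error of order $n^{-\alpha}$ for sum of ranks $n$ implies an error of order $(n\log n)^{-\alpha/2}$ for $n$ non-zero parameters. This rate is optimal, and so are the embeddings that the chain gives for all other pairs of complexity measures. The outcome is a necessary and sufficient condition for one of these spaces to be contained in another. For $p<2$ and $p=\infty$ we prove the same classification, except that the logarithmic gain is left open.

We also show that for $p<\infty$ the spaces do not depend on the local approximation space, and that for $2\le p<\infty$ sparse networks converge strictly faster than dense ones on Sobolev balls.
\end{abstract}

\maketitle

\section{Introduction}

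\subsection{Approximation with Tensor Networks}
Writing the points of $[0,1)$ in base $b$ turns a function of one variable into a function of many digits, that is, into a tensor of high order. Approximating this tensor by a tensor train (TT) gives the tool known as the quantized TT format \cite{Oseledets,Khoromskij}.

Ali and Nouy \cite{AN1} studied this tool by means of approximation spaces; see \cite{AN} for the journal version. They considered three measures of complexity: the number of parameters, the number of non-zero parameters and the sum of ranks. Their main theorem \cite[Main Result 1.3]{AN1} states that the associated classes are quasi-normed linear spaces and that
\begin{equation}\label{eq:chain}
\cC^\alpha_q(L^p)\hookrightarrow\cS^\alpha_q(L^p)\hookrightarrow\cN^\alpha_q(L^p)\hookrightarrow\cC^{\alpha/2}_q(L^p),\qquad \alpha>0,\quad 0<p,q\le\infty.
\end{equation}
The sequels \cite{AN2,AN3} relate such spaces to Sobolev and Besov spaces in one and several variables. We know of no later improvement of \eqref{eq:chain} and of no result on its optimality. In this work we ask which inclusions between the three scales actually hold.

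\subsection{Neural Networks}
The model for \eqref{eq:chain} is a relation between the approximation spaces of neural networks counted by weights and by neurons. It is due to Gribonval, Kutyniok, Nielsen and Voigtlaender \cite{GKNV}, who also showed that those two scales differ in general. Yarotsky \cite{Yarotsky} found that adapting the architecture to the target can save a logarithm: ReLU networks of fixed depth with $n$ weights approximate univariate Lipschitz functions with error $O(1/(n\log n))$.

A standard way to limit such gains is to count sign patterns of polynomials \cite{Warren,GJ,MR}. For tensor networks of fixed structure this count was carried out in \cite{KR}. One of our three lower bounds follows the same method.

\subsection{Sparse Factorizations}
Lupanov \cite{Lupanov} showed that an $n\times n$ matrix of zeros and ones is a product of two matrices with $O(n^2/\log n)$ non-zero entries. See \cite{Pippenger} for integer matrices and \cite{MGB} for approximate factorizations of real matrices. This idea is the source of our logarithmic gain.

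It does not apply directly to a tensor train, which is a long product of real matrices of varying sizes. Rounding all entries to a precision polynomial in $1/n$ costs $\log n$ bits per entry and cancels the gain. We show that a train with sum of ranks $n$ can be rounded, with fixed relative error in $L^p$, to integer matrices with only $O(n^2)$ bits in total. For this we combine randomized rounding with the bases of Lewis \cite{Lewis}, whose weights are used for sampling tensors in \cite{SWZ}. Tensor trains with sparse cores were also studied in \cite{TNE}, under summability assumptions on the coefficients. We need no such assumption.

\subsection{Main Results}\label{sec:main}
We work in the setting of \cite{AN1}. Fix $0<p\le\infty$ and a base $b\ge2$, and let $L^p:=L^p([0,1))$ and $I_b:=\{0,\dots,b-1\}$. For a word $w=(i_1,\dots,i_\nu)\in I_b^\nu$ of length $|w|=\nu$, set
\[
D_wf(y):=f\Big(\sum_{k=1}^\nu i_kb^{-k}+b^{-\nu}y\Big),\qquad y\in[0,1).
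\]
We call these functions the \emph{pieces} of $f$ at level $\nu$. They are the partial evaluations of the tensorization of $f$. Throughout, the \emph{local space} $S\subset L^p$ has finite dimension $m\ge1$ and is closed under $b$-adic dilation, meaning that $D_iS\subset S$ for $i\in I_b$. The polynomials of a given degree are an example. We fix a basis of $S$, written as a column $\bphi$.

A \emph{network} of level $d\ge1$ with ranks $r_1,\dots,r_d\ge1$ consists of cores $v_\nu(i)\in\R^{r_{\nu-1}\times r_\nu}$, where $1\le\nu\le d$, $i\in I_b$ and $r_0=1$, and of a last core $v_{d+1}\in\R^{r_d\times m}$. It realizes the function $\varphi$ given by
\[
D_{(i_1,\dots,i_d)}\varphi=v_1(i_1)\cdots v_d(i_d)\,v_{d+1}\,\bphi .
\]
With $\|\cdot\|_{\ell^0}$ the number of non-zero entries, its complexities are
\[
\compl_\cC:=b\sum_{\nu=1}^dr_{\nu-1}r_\nu+r_dm,\qquad
\compl_\cS:=\sum_{\nu=1}^{d+1}\|v_\nu\|_{\ell^0},\qquad
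\compl_\cN:=\sum_{\nu=1}^dr_\nu .
\]
For $\cX\in\{\cC,\cS,\cN\}$, let $\Phi^\cX_n$ consist of $0$ and of all functions realized by networks with $\compl_\cX\le n$. Let $E^\cX_n(f)$ be the distance in $L^p$ from $f$ to $\Phi^\cX_n$. For $\alpha>0$, $\gamma\in\R$ and $0<q\le\infty$, the space $\cX^{\alpha,\gamma}_q=\cX^{\alpha,\gamma}_q(L^p)$ consists of all $f\in L^p$ such that
\[
\|f\|_{\cX^{\alpha,\gamma}_q}:=\Big\|\big(n^{\alpha-1/q}\log^\gamma(n+1)\,E^\cX_{n-1}(f)\big)_{n\ge1}\Big\|_{\ell^q}<\infty .
\]
The spaces in \eqref{eq:chain} are $\cX^\alpha_q:=\cX^{\alpha,0}_q$.

The chain \eqref{eq:chain} gives $\cN^\alpha_q\hookrightarrow\cS^{\alpha/2}_q$. Theorems \ref{thm:compress} and \ref{thm:gain} improve on this.

\begin{mainresult}[Logarithmic Gain]
Let $2\le p<\infty$. For $n\ge2$ and $0<\eps\le1/2$, every $\varphi\in\Phi^\cN_n$ can be approximated with relative error $\eps$ in $L^p$ by a network with $O(n^2\log(1/\eps)/\log n)$ non-zero parameters. For all $\alpha>0$ and $0<q\le\infty$,
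\[
\cN^\alpha_q(L^p)\hookrightarrow\cS^{\alpha/2,\,\alpha/2}_q(L^p).
\]
\end{mainresult}

To describe all embeddings, we attach exponents $(\kappa,\lambda)$ to each ordered pair $(\cX,\cY)$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
(\kappa,\lambda)&\cY=\cC&\cY=\cS&\cY=\cN\\ \hline
\cX=\cC&(1,0)&(1,0)&(1,0)\\
\cX=\cS&(1/2,0)&(1,0)&(1,0)\\
\cX=\cN&(1/2,0)&(1/2,1/2)&(1,0)
\end{array}
\end{equation}
For $\alpha,\beta>0$, $\gamma\in\R$ and $0<q,\bar q\le\infty$, consider the condition
\begin{equation}\label{eq:cond}
\beta<\kappa\alpha,\qquad\text{or}\qquad \beta=\kappa\alpha\ \text{ and }\
\begin{cases}
\gamma\le\lambda\alpha&\text{if }q\le\bar q,\\
\gamma<\lambda\alpha+1/q-1/\bar q&\text{if }q>\bar q.
\end{cases}
\end{equation}
The next statement is Theorem \ref{thm:class}.

\begin{mainresult}[Classification of Embeddings]
For $2\le p<\infty$,
\[
\cX^\alpha_q(L^p)\hookrightarrow\cY^{\beta,\gamma}_{\bar q}(L^p)\quad\text{if and only if \eqref{eq:cond} holds.}
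\]
For all other $0<p\le\infty$, condition \eqref{eq:cond} is still necessary, and it is sufficient if $(\cX,\cY)\ne(\cN,\cS)$.
\end{mainresult}

We do not know whether the logarithmic gain holds for $p<2$ or $p=\infty$. This is the only case left undecided. Our last result combines Theorem \ref{thm:local} and Corollary \ref{cor:sobolev}.

\begin{mainresult}[Local Spaces and Sobolev Balls]
For $0<p<\infty$, the spaces $\cX^{\alpha,\gamma}_q(L^p)$ do not depend on $S$. For $2\le p<\infty$ and an integer $s\ge1$, the worst-case error on the unit ball of $W^{s,p}$ has exact order $n^{-s}$ for $\Phi^\cC_n$ and $(n\log n)^{-s}$ for $\Phi^\cS_n$.
\end{mainresult}

\subsection{Outline}
Section \ref{sec:basic} collects basic facts on networks and treats the local space. Section \ref{sec:compress} proves the logarithmic gain. Section \ref{sec:compare} contains the lower bounds and the classification. Section \ref{sec:role} discusses the origin of the gain and the remaining case. The more technical proofs are in the appendices.

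\section{Tensor Networks and Local Spaces}\label{sec:basic}

We first gather the operations on networks and the facts on approximation classes that we need. We then show that the choice of $S$ plays no role for $p<\infty$.

Logarithms are natural, and $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. Unless stated otherwise, constants in $\lesssim$ and $\sim$ may depend on $b$, $\bphi$ and the exponents of the spaces involved.

\subsection{Ranks and Elementary Operations}
Pieces satisfy $D_{ww'}=D_{w'}D_w$ and
\begin{equation}\label{eq:iso}
\|f\|_p^p=b^{-\nu}\sum_{|w|=\nu}\|D_wf\|_p^p\quad(p<\infty),\qquad
\|f\|_\infty=\max_{|w|=\nu}\|D_wf\|_\infty .
\end{equation}
Let $U_\nu(f)$ be the span of the pieces of $f$ at level $\nu$ and $r_\nu(f):=\dim U_\nu(f)$. Since $U_\nu(f)=\sum_iD_iU_{\nu-1}(f)$, we have $r_\nu(f)\le b\,r_{\nu-1}(f)$. The following facts are standard; compare \cite[Sections 2 and 3]{AN1}.

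\begin{lemma}[Elementary Operations]\label{lem:ops}\leavevmode
\begin{enumerate}
\item[(i)] If a network of level $d$ with ranks $r_\nu$ realizes $\varphi$, then $r_\nu(\varphi)\le r_\nu$ for $\nu\le d$ and $U_\nu(\varphi)\subset S$ for $\nu\ge d$. Conversely, if $\varphi\neq0$ and $U_d(\varphi)\subset S$, then $\varphi$ is realized at level $d$ with ranks $r_\nu(\varphi)$.
\item[(ii)] A function realized at level $d$ with $\compl_\cX\le n$ is realized at level $d+t$ with $\compl_\cX\le bmn+bm^2t$, for every $t\ge0$.
\item[(iii)] If finitely many functions $\varphi_k$ are realized at a common level with $\compl_\cS\le n_k$, then their sum is realized with $\compl_\cS\le\sum_kn_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (i) is immediate. For the converse, take bases $\bu_\nu$ of $U_\nu(\varphi)$, written as columns, with $\bu_0=\varphi$. Define the cores by $D_i\bu_{\nu-1}=v_\nu(i)\bu_\nu$ and $\bu_d=v_{d+1}\bphi$. For (ii) with $t\ge1$, write $D_i\bphi=\Delta(i)\bphi$. Replace $v_{d+1}$ by the $t$ cores $v_{d+1}\Delta(\cdot),\Delta(\cdot),\dots,\Delta(\cdot)$, followed by the identity matrix. For (iii), concatenate the first cores, stack the last cores, and arrange the others block-diagonally.
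\end{proof}

\subsection{Approximation Classes}
Besides \eqref{eq:chain}, we use the following from \cite[Sections 3.3 and 3.4]{AN1}. There is an integer $c_0=c_0(b,m)$ such that
\begin{equation}\label{eq:sets}
\Phi^\cN_n+\Phi^\cN_n\subset\Phi^\cN_{c_0n},\qquad \Phi^\cC_n\subset\Phi^\cS_n\subset\Phi^\cN_n .
\end{equation}

Let $(n_k)_{k\ge k_0}$ be positive integers with $1<\inf_k n_{k+1}/n_k\le\sup_k n_{k+1}/n_k<\infty$. Splitting the range of $n$ into the blocks $n_k<n\le n_{k+1}$ and using the monotonicity of $E_n^\cX(f)$ gives the usual discretization
\begin{equation}\label{eq:disc}
\|f\|_{\cX^{\alpha,\gamma}_q}\sim\|f\|_p+\Big\|\big(n_k^\alpha\log^\gamma(n_k+1)\,E^\cX_{n_k}(f)\big)_{k\ge k_0}\Big\|_{\ell^q}.
\end{equation}
We also use that convolution with a geometrically decaying sequence is bounded on $\ell^q$ for all $0<q\le\infty$.

\subsection{The Local Space}
In \cite{AN2}, splines of high degree are approximated by splines of lower degree on a finer level without increasing the ranks. The same device shows that the entire approximation spaces are independent of $S$.

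\begin{theorem}[Independence of the Local Space]\label{thm:local}\leavevmode
\begin{enumerate}
\item[(i)] For $0<p\le\infty$, every local space contains the space $\mathbb P_0$ of constant functions.
\item[(ii)] For $0<p<\infty$, the spaces $\cX^{\alpha,\gamma}_q(L^p)$ built on $S$ and on $\mathbb P_0$ coincide, with equivalent quasi-norms.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:basic}.
\end{proof}

By (i), the assumption $1\in S$ in the density theorem of \cite{AN1} holds automatically for such spaces. In particular, step functions on $b$-adic partitions are always realized by networks.

\section{Sparse Compression of Tensor Networks}\label{sec:compress}

In this section $2\le p<\infty$. We merge the cores of a network in pairs, round the merged cores to multiples of integer matrices, and split each of them again into two sparse cores.

\subsection{Rounding the Cores}
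The rounding is done in the following bases.

\begin{lemma}[Lewis Bases \cite{Lewis}]\label{lem:lewis}
Every subspace of $L^p$ of finite dimension $r\ge1$ has a basis $\bu$, written as a column, with $\int_0^1|\bu|^{p-2}\bu\bu^T=I$. For this basis and every matrix $A$ with $r$ columns,
\begin{equation}\label{eq:lewis}
\big\||\bu|\big\|_p=r^{1/p},\qquad |A|\le r^{1/2-1/p}\big\||A\bu|\big\|_p .
\end{equation}
\end{lemma}

\begin{proof}
See Appendix \ref{app:compress}.
\end{proof}

Symmetrization and Khintchine's inequality show that independent centered random variables with $|\xi_j|\le h$ satisfy
\begin{equation}\label{eq:khin}
\mathbb E\Big|\sum_jc_j\xi_j\Big|^p\le\big(2\sqrt p\,h\,|c|\big)^p .
\end{equation}
We write $\|Z\|_{\ell^1}$ for the sum of the absolute values of the entries of a matrix $Z$.

\begin{lemma}[Rounding]\label{lem:round}
Let $\|\varphi\|_p=1$ and $L\ge1$. For $1\le\mu\le L$, let $0<\eps_\mu\le1$ and $\rho_\mu:=\max\{r_{2\mu-2}(\varphi),r_{2\mu}(\varphi)\}$. Then there are numbers $h_\mu>0$, integer matrices $Z_\mu(w)$, $w\in I_b^2$, of size $r_{2\mu-2}(\varphi)\times r_{2\mu}(\varphi)$, and a basis $\bu_L$ of $U_{2L}(\varphi)$ such that
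\begin{equation}\label{eq:Zbound}
\|Z_\mu(w)\|_{\ell^1}\le 3b\sqrt p\,\rho_\mu^2/\eps_\mu ,
\end{equation}
and such that the function $\psi$ given by
\[
D_{w_1\cdots w_L}\psi=h_1Z_1(w_1)\cdots h_LZ_L(w_L)\,\bu_L,\qquad w_1,\dots,w_L\in I_b^2,
\]
satisfies $\|\varphi-\psi\|_p\le\prod_{\mu=1}^L(1+\eps_\mu)-1$.
\end{lemma}

\begin{proof}
Put $s_\mu:=r_{2\mu}(\varphi)$ and let $\bu_\mu$ be a Lewis basis of $U_{2\mu}(\varphi)$. We may take $\bu_0=\varphi$. For $w\in I_b^2$, define $A_\mu(w)$ by $D_w\bu_{\mu-1}=A_\mu(w)\bu_\mu$. By \eqref{eq:lewis} and \eqref{eq:iso},
\[
|A_\mu(w)|\le s_\mu^{1/2-1/p}\big\|D_w|\bu_{\mu-1}|\big\|_p\le s_\mu^{1/2-1/p}\,b^{2/p}s_{\mu-1}^{1/p}\le b\sqrt{\rho_\mu}.
\]
Set $h_\mu:=\eps_\mu/(2\sqrt{p\rho_\mu})$. We obtain $Z_\mu(w)$ by rounding each entry of $A_\mu(w)/h_\mu$ up or down. However this is done,
\[
\|Z_\mu(w)\|_{\ell^1}\le\rho_\mu|A_\mu(w)|/h_\mu+\rho_\mu^2\le(2b\sqrt p/\eps_\mu+1)\rho_\mu^2,
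\]
which gives \eqref{eq:Zbound}.

We choose the roundings for $\mu=1,\dots,L$ in turn. Let $\psi_0:=\varphi$ and define $\psi_\mu$ by
\[
D_{w_1\cdots w_\mu}\psi_\mu=h_1Z_1(w_1)\cdots h_\mu Z_\mu(w_\mu)\,\bu_\mu .
\]
Suppose $Z_1,\dots,Z_{\mu-1}$ are fixed. Round the entries of the matrices $A_\mu(w)/h_\mu$ independently at random and without bias. Then $\Xi(w):=h_\mu Z_\mu(w)-A_\mu(w)$ has independent centered entries bounded by $h_\mu$.

For a word $w'=w_1\cdots w_{\mu-1}$, let $a$ be the row vector $h_1Z_1(w_1)\cdots h_{\mu-1}Z_{\mu-1}(w_{\mu-1})$, with $a=1$ if $\mu=1$. Then
\[
D_{w'}\psi_{\mu-1}=a\bu_{\mu-1},\qquad D_{w'w}(\psi_\mu-\psi_{\mu-1})=a\,\Xi(w)\,\bu_\mu .
\]
Apply \eqref{eq:khin} at each point of $[0,1)$, integrate, and use both parts of \eqref{eq:lewis}:
\[
\mathbb E\|a\,\Xi(w)\bu_\mu\|_p^p\le(2\sqrt p\,h_\mu)^p|a|^ps_\mu
\le(2\sqrt p\,h_\mu)^ps_{\mu-1}^{p/2-1}s_\mu\|a\bu_{\mu-1}\|_p^p
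\le\eps_\mu^p\|D_{w'}\psi_{\mu-1}\|_p^p .
\]
Averaging over $w'$ and $w$ gives $\mathbb E\|\psi_\mu-\psi_{\mu-1}\|_p^p\le\eps_\mu^p\|\psi_{\mu-1}\|_p^p$. We fix an outcome with $\|\psi_\mu-\psi_{\mu-1}\|_p\le\eps_\mu\|\psi_{\mu-1}\|_p$. Then
\[
1+\|\psi_\mu-\varphi\|_p\le(1+\eps_\mu)\big(1+\|\psi_{\mu-1}-\varphi\|_p\big),
\]
and the claim follows with $\psi=\psi_L$.
\end{proof}

\subsection{Factorizing the Cores}
We need a version of Lupanov's construction \cite{Lupanov} for entries that are bounded only on average.

\begin{lemma}[Sparse Factorization]\label{lem:lupanov}
Let $\rho,T\ge2$ be integers. Let $Z$ be an integer matrix with at most $\rho$ rows, at most $\rho$ columns and $\|Z\|_{\ell^1}\le T\rho^2$. Then $Z=PQ$ with
\[
\|P\|_{\ell^0}+\|Q\|_{\ell^0}\le62\,\rho^2\,\frac{\log T}{\log\rho}.
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:compress}.
\end{proof}

\begin{theorem}[Sparse Compression]\label{thm:compress}
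Let $2\le p<\infty$, $n\ge2$ and $0<\eps\le1/2$. Let $\varphi$ be realized at level $d$ with $\compl_\cN\le n$. Then some $\psi$ with $\|\varphi-\psi\|_p\le\eps\|\varphi\|_p$ is realized at level at most $d+1$ with
\[
\compl_\cS\le C\,\frac{n^2\log(p/\eps)}{\log n},
\]
where $C$ depends only on $b$ and $m$.
\end{theorem}

\begin{proof}
We may assume $\|\varphi\|_p=1$. Let $L:=\lceil d/2\rceil$ and $N:=2(n+m)$. By Lemma \ref{lem:ops}(i), $U_{2L}(\varphi)\subset S$ and the numbers $\rho_\mu$ of Lemma \ref{lem:round} satisfy $\sum_\mu\rho_\mu\le N$. We apply that lemma with tolerances proportional to the ranks,
\[
\eps_\mu:=\frac{\eps\rho_\mu}{2N}.
\]
The resulting $\psi$ satisfies $\|\varphi-\psi\|_p\le e^{\eps/2}-1\le\eps$.

Suppose we have factorizations $h_\mu Z_\mu(i,j)=P_{ij}Q_{ij}$ for $(i,j)\in I_b^2$. We turn them into two consecutive cores. The index set between these cores is the disjoint union of the inner index sets of the $b^2$ products. The matrix $v_{2\mu-1}(i)$ has $P_{ij}$ in the column block $(i,j)$ for each $j$, and zeros elsewhere. The matrix $v_{2\mu}(j)$ has $Q_{ij}$ in the row block $(i,j)$ for each $i$, and zeros elsewhere. Then $v_{2\mu-1}(i)v_{2\mu}(j)=P_{ij}Q_{ij}$, and each factor is stored exactly once. Define the last core by $\bu_L=v_{2L+1}\bphi$; it has at most $m^2$ entries. This network realizes $\psi$ at level $2L\le d+1$.

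It remains to choose the factorizations. If $\rho_\mu\le\sqrt N$, take $Q_{ij}=I$. All these $\mu$ together contribute at most $2b^2\sqrt N\sum_\mu\rho_\mu\le2b^2N^{3/2}$ non-zero entries.

If $\rho_\mu>\sqrt N$, use Lemma \ref{lem:lupanov} with
\[
T_\mu:=\Big\lceil\frac{3b\sqrt p}{\eps_\mu}\Big\rceil\le\frac{8b\sqrt p}{\eps}\cdot\frac N{\rho_\mu},
\qquad\text{so that}\qquad
\log T_\mu\le\log\frac{8b\sqrt p}{\eps}+\frac N{\rho_\mu}.
\]
These $\mu$ contribute at most
\[
\frac{124\,b^2}{\log N}\sum_\mu\Big(\rho_\mu^2\log\frac{8b\sqrt p}{\eps}+N\rho_\mu\Big)
\le\frac{124\,b^2N^2}{\log N}\Big(\log\frac{8b\sqrt p}{\eps}+1\Big).
\]
Adding the contributions proves the bound.
\end{proof}

\subsection{The Improved Embedding}
Compressing a single approximant of $f$ would require $\eps\sim n^{-\alpha}$, and the gain would be lost. We compress the differences of successive approximants instead. The largest networks then need only a fixed relative accuracy.

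\begin{theorem}[Logarithmic Gain]\label{thm:gain}
For $2\le p<\infty$, $\alpha>0$ and $0<q\le\infty$, we have $\cN^\alpha_q(L^p)\hookrightarrow\cS^{\alpha/2,\,\alpha/2}_q(L^p)$.
\end{theorem}

\begin{proof}
Let $0\ne f\in\cN^\alpha_q$ and $e_k:=E^\cN_{2^k-1}(f)+4^{-k\alpha}\|f\|_p$ for $k\ge0$. This sequence is decreasing, and $\|(2^{k\alpha}e_k)_k\|_{\ell^q}\lesssim\|f\|_{\cN^\alpha_q}$ by \eqref{eq:disc}. Choose $\varphi_k\in\Phi^\cN_{2^k-1}$ with $\|f-\varphi_k\|_p\le e_k$; in particular $\varphi_0=0$. By \eqref{eq:sets}, the difference $g_k:=\varphi_k-\varphi_{k-1}$ lies in $\Phi^\cN_{c_02^k}$, and a corresponding network has level at most $c_02^k$. Moreover, $\|g_k\|_p\le2e_{k-1}$.

Fix $K\ge1$. For $1\le k\le K$, apply Theorem \ref{thm:compress} to $g_k$ with $\eps=\frac12\,4^{-\alpha(K-k)}$ and call the result $\psi_k$. Extend these networks to level $c_02^K+1$ and add them by Lemma \ref{lem:ops}. Then $\psi:=\sum_{k\le K}\psi_k$ is realized with
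\[
\compl_\cS\lesssim\sum_{k=1}^K\frac{4^k(1+K-k)}{k}+K2^K\lesssim\frac{4^K}{K},
\]
where we used $K/k\le1+K-k$. Thus $\psi\in\Phi^\cS_{n_K}$ with $n_K:=\lceil C4^K/K\rceil$, for a constant $C\ge1$ independent of $f$ and $K$. Also,
\[
\|f-\psi\|_p\le e_K+\sum_{k=1}^K4^{-\alpha(K-k)}e_{k-1}.
\]
Since $n_K\log(n_K+1)\sim4^K$, it follows that
\[
\big(n_K\log(n_K+1)\big)^{\alpha/2}E^\cS_{n_K}(f)\lesssim\sum_{k=0}^K2^{-\alpha(K-k)}\,2^{k\alpha}e_k .
\]
The right-hand side is a convolution with a geometric sequence. We take the $\ell^q$-norm in $K$ and conclude by \eqref{eq:disc}.
\end{proof}

\section{Comparing the Approximation Spaces}\label{sec:compare}

We return to the full range $0<p\le\infty$ and show that there are no further embeddings. Three kinds of functions are responsible. A function of one late digit has few parameters but needs a deep network. An identity or Fourier-type matrix is realized by a sparse network but needs a large rank. A random sign matrix has a small sum of ranks but needs many non-zero parameters.

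\subsection{Tensors That Are Hard to Approximate}
For an array $G$ with $M$ entries, let $\|G\|_{(p)}:=M^{-1/p}\|G\|_{\ell^p}$ be its normalized entrywise (quasi-)norm. For $k\ge1$ and $w,w'\in I_b^k$, define
\[
G_k(w,w'):=
\begin{cases}
b^{k/p}\,\delta_{w,w'},&p\le2,\\
\cos\big(2\pi\langle w,w'\rangle/b-\pi/4\big),&p>2,
\end{cases}
\]
where $\langle w,w'\rangle$ is the scalar product of the digit vectors. In both cases $\|G_k\|_{(p)}\le1$.

\begin{lemma}[Distance to Low Rank]\label{lem:rank}
There is $c_p>0$ such that $\|G_k-B\|_{(p)}\ge c_p$ for all $k\ge1$ and all matrices $B$ of rank at most $b^k/4$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:compare}.
\end{proof}

We call a tensor $B\in\R^{I_b^\ell}$ an \emph{$s$-sparse train} if $B(i_1,\dots,i_\ell)=B_1(i_1)\cdots B_\ell(i_\ell)$ for matrices $B_\nu(i)$ with at most $s$ non-zero entries in total. The inner dimensions and the sizes of the entries are unrestricted.

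\begin{lemma}[Distance to Sparse Trains]\label{lem:signs}
For each $\ell\ge2$ there is $\sigma_\ell\in\{-1,1\}^{I_b^\ell}$ such that $\|\sigma_\ell-B\|_{(p)}\ge4^{-1/p}$ for every $s$-sparse train $B$ with $s\le b^\ell/(65\,\ell\log b)$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:compare}.
\end{proof}

These bounds carry over to functions by freezing the local variable.

\begin{lemma}[Samples of Networks]\label{lem:sample}
Let $w_0$ be a word, possibly empty, and let $k\ge1$ and $\ell\ge2$.
\begin{enumerate}
\item[(i)] If $\psi\in\Phi^\cC_n$, then for almost every $y$ the matrix $(D_{w_0ww'}\psi(y))_{w,w'\in I_b^k}$ has rank at most $\max\{\sqrt n,m\}$.
\item[(ii)] If $\psi\in\Phi^\cS_n$, then for almost every $y$ the tensor $(D_{w_0w}\psi(y))_{w\in I_b^\ell}$ is an $s$-sparse train with $s=bmn+bm^2(|w_0|+\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rank is at most $r_\nu(\psi)$ with $\nu=|w_0|+k$. Take a network for $\psi$ with $\compl_\cC\le n$. If $\nu$ exceeds its level, then $r_\nu(\psi)\le m$. Otherwise $r_\nu(\psi)^2\le b\,r_{\nu-1}(\psi)r_\nu(\psi)\le n$.

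(ii) By Lemma \ref{lem:ops}(ii), $\psi$ is realized at a level of at least $|w_0|+\ell$ with $\compl_\cS\le s$. The tensor equals $a\,v_{|w_0|+1}(i_1)\cdots v_{|w_0|+\ell}(i_\ell)\,z(y)$ for a row $a$ and a column $z(y)$. Absorb these vectors into the adjacent cores. Multiplying a matrix by a vector does not increase the number of non-zero entries.
\end{proof}

\subsection{Classification of Embeddings}
We place rescaled copies of the three kinds of functions on disjoint intervals. This gives lower bounds at all scales simultaneously.

\begin{proposition}[Functions with Prescribed Errors]\label{prop:prescribed}
Let $0<p\le\infty$, and let $(\kappa,\lambda)$ belong to $(\cX,\cY)$ as in \eqref{eq:table}. There are $c,c'>0$ and $k_0$ such that the integers $n_k:=\lfloor c'(b^kk^{-\lambda})^{1/\kappa}\rfloor$ have the following property. For all $\alpha>0$, $0<q\le\infty$ and every non-negative sequence $(a_k)\in\ell^q$, there is $f\in\cX^\alpha_q(L^p)$ with
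\[
E^\cY_{n_k}(f)\ge c\,a_kb^{-k\alpha},\qquad k\ge k_0 .
\]
\end{proposition}

\begin{proof}
See Appendix \ref{app:compare}.
\end{proof}

\begin{theorem}[Classification]\label{thm:class}
Let $0<p,q,\bar q\le\infty$, $\alpha,\beta>0$, $\gamma\in\R$ and $\cX,\cY\in\{\cC,\cS,\cN\}$.
\begin{enumerate}
\item[(i)] If $\cX^\alpha_q(L^p)\subset\cY^{\beta,\gamma}_{\bar q}(L^p)$ as sets, then \eqref{eq:cond} holds.
\item[(ii)] Suppose \eqref{eq:cond} holds. If $(\cX,\cY)=(\cN,\cS)$, suppose also that $2\le p<\infty$. Then $\cX^\alpha_q(L^p)\hookrightarrow\cY^{\beta,\gamma}_{\bar q}(L^p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n_k$ from Proposition \ref{prop:prescribed}, increasing $k_0$ so that \eqref{eq:disc} applies. Set
\[
u_k:=b^{k(\beta/\kappa-\alpha)}k^{\gamma-\lambda\beta/\kappa},\qquad \frac1\tau:=\max\Big\{\frac1{\bar q}-\frac1q,\,0\Big\}.
\]
Condition \eqref{eq:cond} says exactly that $(u_k)\in\ell^\tau$. By H\"older's inequality and its converse, this holds if and only if multiplication by $(u_k)$ maps $\ell^q$ into $\ell^{\bar q}$. By \eqref{eq:disc},
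\begin{align*}
\|f\|_{\cY^{\beta,\gamma}_{\bar q}}&\sim\|f\|_p+\big\|(u_kb^{k\alpha}E^\cY_{n_k}(f))_{k\ge k_0}\big\|_{\ell^{\bar q}},\\
\|f\|_{\cY^{\kappa\alpha,\lambda\alpha}_{q}}&\sim\|f\|_p+\big\|(b^{k\alpha}E^\cY_{n_k}(f))_{k\ge k_0}\big\|_{\ell^{q}}.
\end{align*}

(i) The first equivalence and Proposition \ref{prop:prescribed} give $(u_ka_k)\in\ell^{\bar q}$ for every non-negative $(a_k)\in\ell^q$. Hence \eqref{eq:cond} holds.

(ii) The two equivalences give $\cY^{\kappa\alpha,\lambda\alpha}_q\hookrightarrow\cY^{\beta,\gamma}_{\bar q}$. Moreover, $\cX^\alpha_q\hookrightarrow\cY^{\kappa\alpha,\lambda\alpha}_q$ by Theorem \ref{thm:gain} for the pair $(\cN,\cS)$, and by \eqref{eq:chain} for all other pairs.
\end{proof}

Taking $\gamma=0$ gives the following for the original scales of \cite{AN1}.

\begin{corollary}
For every $0<p\le\infty$, each of the three embeddings in \eqref{eq:chain} is strict, and it fails if the rate of its target space is increased or the index $q$ of its target space is decreased. For $2\le p<\infty$,
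\[
\cN^\alpha_q(L^p)\hookrightarrow\cS^{\alpha/2}_{\bar q}(L^p)\quad\text{if and only if}\quad\frac1{\bar q}<\frac1q+\frac\alpha2 .
\]
\end{corollary}

\subsection{Sobolev Spaces}
Ali and Nouy showed that $W^{s,p}\hookrightarrow\cN^{2s}_\infty(L^p)$ for integers $s\ge1$, for $1\le p\le\infty$ and for polynomial local spaces of any fixed degree \cite[Main Result 3.1]{AN2}. They obtained the rate $n^{-s}$ for both dense and sparse networks. The two rates are in fact different.

\begin{corollary}[Exact Rates on Sobolev Balls]\label{cor:sobolev}
Let $2\le p<\infty$ and let $s\ge1$ be an integer. For $n\ge2$,
\[
\sup_{\|f\|_{W^{s,p}}\le1}E^\cC_n(f)\sim n^{-s},\qquad
\sup_{\|f\|_{W^{s,p}}\le1}E^\cS_n(f)\sim(n\log n)^{-s}.
\]
\end{corollary}

\begin{proof}
The upper bounds follow from the embedding just quoted, Theorem \ref{thm:local}, \eqref{eq:chain} and Theorem \ref{thm:gain}.

For the lower bounds, fix $0\ne\chi\in C_c^\infty((0,1))$. Given $G\in\R^{I_b^\ell}$ with $\|G\|_{(p)}\le1$, define $f$ by $D_wf=b^{-\ell s}G(w)\chi$ for $|w|=\ell$. Then $\|f\|_{W^{s,p}}\lesssim1$, and for every $\psi$,
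\[
\|f-\psi\|_p^p=\int_0^1\big\|b^{-\ell s}\chi(y)\,G-(D_w\psi(y))_{w}\big\|_{(p)}^p\,dy .
\]
For $\Phi^\cC_n$, take $G=G_k$ and $\ell=2k$, with $k$ minimal such that $\max\{\sqrt n,m\}\le b^k/4$. Then $b^\ell\lesssim n$. For $\Phi^\cS_n$, take $G=\sigma_\ell$, with $\ell\ge2$ minimal such that $bmn+bm^2\ell\le b^\ell/(65\,\ell\log b)$. Then $b^\ell\lesssim n\log n$. Rank and sparsity are invariant under scaling. Hence in both cases Lemmas \ref{lem:rank}--\ref{lem:sample} give $\|f-\psi\|_p\gtrsim b^{-\ell s}\|\chi\|_p$ for every $\psi$ in the respective set.
\end{proof}

\section{The Role of Sparsity}\label{sec:role}

A sparse network stores information in the positions of its non-zero entries as well as in their values. Each position carries about $\log n$ bits. Theorem \ref{thm:compress} shows that these bits can be put to use for every tensor train, and Lemma \ref{lem:signs} shows that nothing more can be gained, even with arbitrary real entries. There is no conflict between Corollary \ref{cor:sobolev} and the lower bound $n^{-s}$ of \cite{DHM}, which concerns $n$ parameters selected continuously.

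For $p<2$ and $p=\infty$, our results place the worst-case sparse error on the unit ball of $\cN^\alpha_\infty(L^p)$ between constant multiples of $(n\log n)^{-\alpha/2}$ and $n^{-\alpha/2}$. We have not closed this gap. For $p<2$, the inequality in \eqref{eq:lewis} fails. For $p=\infty$, the obstacle is the growth of the constant in \eqref{eq:khin}.

In $L^\infty$ a gain does survive for networks of moderate depth. Let $S\subset L^\infty$ and apply Theorem \ref{thm:compress} with $p=d+1$. On $S$ we have $\|g\|_\infty\le C_S\|g\|_2\le C_S\|g\|_p$, so \eqref{eq:iso} at level $d+1$ gives
\[
\|\varphi-\psi\|_\infty\le C_Sb\,\|\varphi-\psi\|_p\le C_Sb\,\eps\|\varphi\|_\infty .
\]
The cost is $O(n^2\log((d+1)/\eps)/\log n)$ non-zero entries. For fixed $\eps$ this is $o(n^2)$ whenever $d=n^{o(1)}$.

\appendix

\section{Proofs for Section \ref{sec:basic}}\label{app:basic}

\begin{proof}[Proof of Theorem \ref{thm:local}]
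Since $L^\infty\subset L^1$, we may assume $p<\infty$ in both parts. Let $\delta_t(g)$ be the distance in $L^p$ from $g$ to the step functions on the uniform partition with $b^t$ cells. Then $\delta_t(g)$ decreases to $0$ as $t\to\infty$, and \eqref{eq:iso} gives
\begin{equation}\label{eq:delta}
\delta_{t+t'}(g)^p=b^{-t}\sum_{|w|=t}\delta_{t'}(D_wg)^p .
\end{equation}

(i) Suppose $1\notin S$. As $S$ is finite-dimensional, $\delta_0(g)\ge c\|g\|_p$ on $S$ for some $c>0$. The pieces of $g\in S$ lie in $S$, so \eqref{eq:delta} with $t'=0$ gives $\delta_t(g)\ge c\|g\|_p$ for all $t$. This forces $S=\{0\}$, a contradiction.

(ii) Choose a linear functional $\omega$ on $S$ with $\omega(1)=1$. On $\ker\omega$, the quasi-norms $\delta_0$ and $\|\cdot\|_p$ are equivalent. Hence
\begin{equation}\label{eq:omega}
\|g-\omega(g)\|_p\lesssim\delta_0(g),\qquad g\in S.
\end{equation}
Expand $g-\omega(g)$ in a basis of $\ker\omega$, and use that $\delta_t$ tends to $0$ on each basis function. With \eqref{eq:omega}, this gives $t_0\ge1$ such that $\delta_{t_0}\le\delta_0/2$ on $S$. By \eqref{eq:delta}, $\delta_{t+t_0}\le\delta_t/2$ on $S$ for all $t$.

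For $g\in S$, let $\Pi_tg$ be the step function with values $\omega(D_wg)$, $|w|=t$. By \eqref{eq:omega} and \eqref{eq:delta},
\[
\|g-\Pi_tg\|_p\lesssim\delta_t(g)\lesssim\theta^t\|g\|_p,\qquad\theta:=2^{-1/t_0}.
\]

We now display the local space in the notation. Let $\varphi$ be realized over $S$ at level $d$ with $\compl_\cX\le n$. Extend the network by $n$ levels as in the proof of Lemma \ref{lem:ops}(ii), and replace the final identity matrix by the column $\omega(\bphi)$. This is a network over $\mathbb P_0$ with $\compl_\cX\le2bm^2n$. Its realization $\psi$ satisfies $D_w\psi=\Pi_nD_w\varphi$ for $|w|=d$, so $\|\varphi-\psi\|_p\lesssim\theta^n\|\varphi\|_p$ by \eqref{eq:iso}. Since $\|\varphi\|_p\lesssim\|f\|_p+\|f-\varphi\|_p$, we obtain
\[
E^\cX_{2bm^2n}(f;\mathbb P_0)\lesssim E^\cX_n(f;S)+\theta^n\|f\|_p .
\]
Conversely, (i) gives $E^\cX_{mn}(f;S)\le E^\cX_n(f;\mathbb P_0)$. The claim follows from \eqref{eq:disc}.
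\end{proof}

\section{Proofs for Section \ref{sec:compress}}\label{app:compress}

\begin{proof}[Proof of Lemma \ref{lem:lewis}]
We recall the argument for completeness. Take any basis $\bu^0$ and maximize $\det M$ over the compact set of matrices with $\int|M\bu^0|^p=r$. Let $\bu:=M\bu^0$ for a maximizer $M$. Then the identity maximizes $\det M'$ subject to $\int|M'\bu|^p=r$. By the Lagrange multiplier rule, $\int|\bu|^{p-2}\bu\bu^T$ is a multiple of $I$. Its trace is $\int|\bu|^p=r$, so it equals $I$. Finally, H\"older's inequality gives
\[
|A|^2=\int|\bu|^{p-2}|A\bu|^2\le\big\||\bu|\big\|_p^{p-2}\big\||A\bu|\big\|_p^2=r^{1-2/p}\big\||A\bu|\big\|_p^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lupanov}]
Let $t:=\lfloor\log\rho/(10\log T)\rfloor$. If $t=0$, take $P=Z$ and $Q=I$. These have at most $2\rho^2\le20\rho^2\log T/\log\rho$ non-zero entries.

Otherwise $\log\rho/(20\log T)\le t\le\rho$. Split the columns into at most $2\rho/t$ groups of at most $t$ columns. Let the rows of $Q$ be all integer vectors that are supported in a single group and have $\ell^1$-norm at most $Tt$. Each group supports at most
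\[
2^t\binom{Tt+t}{t}\le\big(2e(T+1)\big)^t\le T^{5t}\le\sqrt\rho
\]
such vectors. So each column of $Q$ has at most $\sqrt\rho$ non-zero entries, and
$\|Q\|_{\ell^0}\le\rho^{3/2}\le2\rho^2\log T/\log\rho$.

Let $z$ be the restriction of a row of $Z$ to a group. It is a sum of $\|z\|_{\ell^1}$ signed unit vectors. Collecting these in batches of at most $Tt$ writes $z$ as a sum of at most $1+\|z\|_{\ell^1}/(Tt)$ rows of $Q$. Summing over rows and groups gives $Z=PQ$ with
\[
\|P\|_{\ell^0}\le\frac{2\rho^2}{t}+\frac{T\rho^2}{Tt}\le60\rho^2\frac{\log T}{\log\rho}.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:compare}}\label{app:compare}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
Put $R:=b^k$, and first let $p>2$. The identity
\[
2\cos(s-\pi/4)\cos(t-\pi/4)=\cos(s-t)+\sin(s+t)
\]
and the orthogonality of the characters of $(\mathbb Z/b\mathbb Z)^k$ give $G_kG_k^T=(R/2)I$. By the Eckart--Young theorem, $|G_k-B|^2\ge(3R/4)(R/2)$. Hence $\|G_k-B\|_{(p)}\ge\|G_k-B\|_{(2)}\ge\sqrt{3/8}$.

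Now let $p\le2$ and $F:=I-R^{-1/p}B$. Suppose exactly $t$ rows of $F$ satisfy $\sum_j|F_{ij}|^p\le1/4$. Their entries are at most $1$ in modulus, so they also satisfy $\sum_jF_{ij}^2\le1/4$. The corresponding $t$ rows of $I$ are orthonormal, and the Eckart--Young theorem gives $t/4\ge t-R/4$. Thus $t\le R/3$, and
\[
\|G_k-B\|_{(p)}^p=\frac1R\sum_{i,j}|F_{ij}|^p\ge\frac1R\cdot\frac{2R}3\cdot\frac14=\frac16 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
We use Warren's theorem in the form of \cite[Corollary 2.1]{GJ}: if $M\ge s\ge1$, then $M$ polynomials of degree at most $\ell$ in $s$ real variables produce at most $(8e\ell M/s)^s$ sign vectors in $\{-1,0,1\}^M$.

Let $M:=b^\ell\ge4$. It suffices to treat $s=\lfloor M/(65\log M)\rfloor$. If $s=0$, then $B=0$ and any $\sigma_\ell$ works, so let $s\ge1$.

In an $s$-sparse train, delete every inner index whose column vanishes in all the matrices $B_\nu(i)$, $i\in I_b$, together with the matching row of the next core. The tensor is unchanged and all inner dimensions are now at most $s$. Pad them with zeros to exactly $s$. The cores then have at most $\ell bs^2$ positions, and the non-zero entries lie in one of at most $(\ell bs^2)^s$ sets of $s$ positions. For each such set, the $M$ entries of $B$ are polynomials of degree at most $\ell$ in $s$ variables. The total number of sign vectors of $s$-sparse trains is therefore at most
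\[
(8e\,b\,\ell^2sM)^s\le M^{8s}<e^{M/8},
\]
where we used $8e\le M^3$ and $b,\ell,s\le M$.

Draw $\sigma$ uniformly from $\{-1,1\}^M$. By Hoeffding's inequality, it differs from a given sign vector in fewer than $M/4$ places with probability at most $e^{-M/8}$. So some $\sigma_\ell$ differs from each of the sign vectors above in at least $M/4$ places. At each such place $|\sigma_\ell(w)-B(w)|\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prescribed}]
By \eqref{eq:sets}, a function that works for $(\cC,\cN)$ works for all six pairs with $(\kappa,\lambda)=(1,0)$. Likewise, a function that works for $(\cS,\cC)$ works for $(\cN,\cC)$. It remains to treat $(\cC,\cN)$, $(\cS,\cC)$ and $(\cN,\cS)$.

\smallskip
\emph{The common construction.}
Let $w_k:=(0,\dots,0,1)\in I_b^k$. These words address the disjoint intervals $J_k:=[b^{-k},2b^{-k})$. Put $c_k:=a_kb^{-k\alpha}$. Given step functions $g_k$ with $\|g_k\|_p\le1$, define $f$ by
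\[
D_{w_k}f=c_kb^{k/p}g_k\quad(k\ge1),\qquad f=0\ \text{ outside }\bigcup_kJ_k .
\]
Let $f_K$ equal $f$ on $J_1\cup\dots\cup J_K$ and vanish elsewhere. In each case we will choose $g_k$ and $n_k$ so that, for some $c>0$ and integers $C$ and $k_0$,
\begin{enumerate}
\item[(a)] $f_K\in\Phi^\cX_{Cb^K}$ for all $K\ge1$;
\item[(b)] $\|g_k-D_{w_k}\psi\|_p\ge c$ for all $k\ge k_0$ and all $\psi\in\Phi^\cY_{n_k}$.
\end{enumerate}
These two properties suffice. By (a),
\[
b^{K\alpha}E^\cX_{Cb^K}(f)\le\big\|(a_kb^{-(k-K)\alpha})_{k>K}\big\|_{\ell^p}\lesssim\sum_{k>K}a_kb^{-(k-K)\alpha/2}.
\]
The right-hand side is in $\ell^q$ as a sequence in $K$, so $f\in\cX^\alpha_q$ by \eqref{eq:disc}. On the other hand, \eqref{eq:iso} gives $\|f-\psi\|_p\ge b^{-k/p}\|D_{w_k}(f-\psi)\|_p$. As $\Phi^\cY_{n_k}$ is invariant under scaling, (b) yields $E^\cY_{n_k}(f)\ge c\,c_k$.

In proving (a) we may assume $f_K\ne0$. We will use $1\in S$ and the following observation:
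\begin{enumerate}
\item[($*$)] Apart from the piece at the word $(0,\dots,0)$, each non-zero piece of $f_K$ at level $\nu$ is $c_kb^{k/p}$ times a piece of $g_k$ at level $\nu-k$, for some $k\le\min\{K,\nu\}$.
\end{enumerate}

\smallskip
\emph{The pair $(\cC,\cN)$.}
Let $\eta_\ell$ be the indicator function of the points whose $\ell$-th digit is $0$. Take $g_k:=\eta_{b^k}$ and $n_k:=\lfloor b^k/2\rfloor$. The pieces of $\eta_\ell$ at level $\mu$ all equal $\eta_{\ell-\mu}$ if $\mu<\ell$, and they are constant otherwise. So the pieces of $f_K$ at level $d:=b^K+K$ are constant, and ($*$) gives
\[
r_\nu(f_K)\le2+\#\{k\le K:\ \nu<b^k+k\}.
\]
By Lemma \ref{lem:ops}(i) and Minkowski's inequality, $f_K$ is realized with
\[
\compl_\cC\lesssim\sum_{\nu=0}^dr_\nu(f_K)^2\le\Big(2\sqrt{d+1}+\sum_{k=1}^K\sqrt{b^k+k}\Big)^2\lesssim b^K .
\]
This proves (a).

For (b), note that $\|\eta_\ell-\eta_{\ell'}\|_p=(2(b-1)/b^2)^{1/p}$ for $\ell\ne\ell'$, so $(\eta_\ell)$ has no convergent subsequence. Bounded subsets of $S$ are relatively compact. Hence there is $c>0$ with $\operatorname{dist}(\eta_\ell,S)\ge c$ for all large $\ell$. A function $\psi\in\Phi^\cN_{n_k}$ is realized at a level of at most $n_k$. Thus the pieces of $D_{w_k}\psi$ at level $n_k$ lie in $S$, while those of $g_k$ equal $\eta_{b^k-n_k}$. Now (b) follows from \eqref{eq:iso}.

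\smallskip
\emph{The pair $(\cS,\cC)$.}
Let $g_k$ be the step function with $D_{ww'}g_k=G_k(w,w')$ for $w,w'\in I_b^k$, and let $n_k:=\lfloor b^{2k}/16\rfloor$. For large $k$, Lemma \ref{lem:sample}(i) with $w_0=w_k$ gives matrices of rank at most $b^k/4$. Applying Lemma \ref{lem:rank} for almost every $y$ proves (b).

For (a), we count distinct pieces. At a level $\mu\le k$, the function $g_k$ has at most $b^\mu$ of them. Consider next a level $k+\mu$ with $0\le\mu\le k$ and a word $(i_1,\dots,i_k,j_1,\dots,j_\mu)$. The corresponding piece is determined by $(i_{\mu+1},\dots,i_k)$ and by one quantity with at most $b$ values. For $p>2$ this quantity is $\sum_{l\le\mu}i_lj_l$ modulo $b$. For $p\le2$ it records whether $i_l=j_l$ for all $l\le\mu$. So there are at most $b^{k-\mu+1}$ distinct pieces at level $k+\mu$, and at most $b$ at each level beyond $2k$.

Let $\mathcal P_\nu$ be the set of distinct pieces of $f_K$ at level $\nu$. By ($*$),
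\[
\sum_{\nu=0}^{3K}\#\mathcal P_\nu\lesssim K+\sum_{k=1}^K(b^k+K)\lesssim b^K .
\]
We use the familiar construction of cores from a transition table; see, e.g., \cite{RO}. For $\nu\le3K$, index the rows of $v_\nu(i)$ by $\mathcal P_{\nu-1}$ and its columns by $\mathcal P_\nu$. Put a one at each position $(g,D_ig)$ and zeros elsewhere. The elements of $\mathcal P_{3K}$ are constants, and the last core lists their coefficients in the basis $\bphi$. This network realizes $f_K$ with $\compl_\cS\le(b+m)\sum_\nu\#\mathcal P_\nu\lesssim b^K$.

\smallskip
\emph{The pair $(\cN,\cS)$.}
Let $g_k$ be the step function with $D_wg_k=\sigma_{2k}(w)$ for $w\in I_b^{2k}$, and let
\[
n_k:=\Big\lfloor\frac{b^{2k}}{260\,bm\,k\log b}\Big\rfloor .
\]
For large $k$ we have $bmn_k+3bm^2k\le b^{2k}/(130\,k\log b)$. Then Lemma \ref{lem:sample}(ii) with $w_0=w_k$ and $\ell=2k$, together with Lemma \ref{lem:signs}, proves (b).

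Finally, $r_\mu(g_k)\le\min\{b^\mu,b^{2k-\mu}\}$ for $\mu\le2k$, and $r_\mu(g_k)=1$ for $\mu>2k$. The pieces of $f_K$ at level $3K$ are constant, and ($*$) gives
\[
\sum_{\nu=1}^{3K}r_\nu(f_K)\lesssim K+\sum_{k=1}^K(b^k+K)\lesssim b^K .
\]
By Lemma \ref{lem:ops}(i), this proves (a).
\end{proof}

\end{document}
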